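\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\def\t{\theta}
\def\ts{\theta_\star}
\def\Xset{\mathsf{X}}
\def\Rset{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\PE{\mathbb{E}}
\def\F{\mathcal{F}}
\def\hatH{\widehat{H}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Convergence of the Wang-Landau algorithm\\ by Kronecker's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the almost sure convergence of the Wang-Landau algorithm with deterministic step-sizes, a theorem of Fort, Jourdain, Kuhn, Leli\`evre and Stoltz. The error on the weights solves an exact linear recursion driven by a convergent series, and Kronecker's lemma applies. No stability analysis, Lyapunov function or stochastic approximation theorem is needed. The target density need not be bounded from below, and the step-sizes need not be monotone. We also recover the accompanying recurrence, ergodicity and central limit theorems.
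\end{abstract}

\section{Introduction}

The Wang-Landau algorithm~\cite{WL01} is an adaptive Monte Carlo method, first designed to compute densities of states in statistical physics and now a common tool for sampling multimodal distributions. The state space is cut into finitely many strata, and a Metropolis chain is discouraged from returning to the strata it has already visited. Fort, Jourdain, Kuhn, Leli\`evre and Stoltz~\cite{FJKLS} proved that, for deterministic step-sizes and without any truncation, the vector $\t_n$ of penalties converges almost surely to the vector $\ts$ of the probabilities of the strata. This article gives an elementary proof of their theorem.

\subsection{Convergence analysis of free energy biasing techniques}

The usual approach views $\{\t_n, n\geq0\}$ as a stochastic approximation scheme in the open simplex. Its mean field vanishes at the boundary, so one first has to keep the sequence away from the boundary. This can be enforced by a projection, as in~\cite{LLC07} or, for a related algorithm, in~\cite{HW21}. For the unprojected algorithm, the proof in~\cite{FJKLS} has four parts:
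\begin{enumerate}
\item a recurrence theorem, obtained through a delicate study of the return times of the chain to the stratum of smallest weight;
\item a Lyapunov function for the mean field;
\item a control of the Markovian noise;
\item the general stability and convergence theorems of~\cite{AMP05}.
\end{enumerate}
Recurrence remains a central step in the extensions to random step-sizes~\cite{FJLS17} and to partial biasing~\cite{FJLS18}. Dai and Liu~\cite{DL20} interpret the algorithm as a stochastic gradient descent in logarithmic coordinates; they also obtain almost sure convergence from a Lyapunov function and~\cite{AMP05}. The flat histogram version of the algorithm, which we do not consider, is studied in~\cite{AL10,JR14}.

A second point of view regards the adaptive parameter as an occupation measure reweighted by importance sampling. It underlies self-healing umbrella sampling~\cite{SHUS}, and it serves in~\cite[Sections~2.1 and~2.2]{FJLS17} as a heuristic explanation of why $\ts$ is the only possible limit. The work closest to ours in spirit is that of Bena\"im and Br\'ehier~\cite{BB16,BB19} on adaptively biased diffusions. They use the fact that reweighting restores the target measure whatever the current bias is, and find a linear limiting flow after a random change of time. In their setting a positive smoothing kernel keeps the bias bounded by construction, so that the boundary causes no difficulty.

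\subsection{Objectives and main results}

We show that this second point of view removes parts 1, 2 and 4 above. Along every trajectory of the algorithm,
\begin{equation}\label{eq:key}
\t_n-\ts=\frac{1}{S_n}\Big(\t_0-\ts+\sum_{k=1}^n S_k\,\gamma_k\,G(X_k,\t_{k-1})\Big),
\qquad S_n\geq \Big(\min_i\t_0(i)\Big)\sum_{k=1}^n\gamma_k ,
\end{equation}
where the $X_k$ are the draws, the $\gamma_k$ are the step-sizes, $S_n$ is non-decreasing, and $G(\cdot,\t)$ is a bounded function which is centered under the biased measure with parameter~$\t$, \emph{for every}~$\t$. By Kronecker's lemma, it is enough that the series $\sum_k\gamma_kG(X_k,\t_{k-1})$ converges. No lower bound on $\t_n$ that is uniform in time is required.

Only part 3 is left, and we prove it from scratch. The technique is the classical martingale approximation~\cite{Gordin,McLeish}, familiar in stochastic approximation~\cite{BMP} and adaptive Monte Carlo~\cite{AM06,LV24} in the form of the Poisson equation. Two observations come from~\cite[Sections~4.1 and~4.3]{FJKLS}: the kernels satisfy a Doeblin condition uniformly in $\t$, and the multiplicative form of the update makes them vary slowly even near the boundary. We place the step-sizes inside the series defining the Poisson solution, which avoids a summation by parts and any monotonicity assumption.

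Our main result, Theorem~\ref{theo:cvg}, contains \cite[Theorem~3.3]{FJKLS}. Its proof relies only on Kronecker's lemma and on the convergence of $L^2$-bounded martingales. For completeness, we also derive the other theorems of~\cite{FJKLS} from the same estimates.

\medskip

Section~\ref{sec:algo} recalls the algorithm and Section~\ref{sec:cvg} contains the statements. The whole proof of the main result is in Section~\ref{sec:proofmain}; the rest of Section~\ref{sec:proofs} deals with the complements.

\section{Description of the algorithm}\label{sec:algo}

\subsection{Notation and preliminaries}

Let $\pi$ be a probability density with respect to a measure $\lambda$ on a Polish space $\Xset$, and let $\Xset_1,\dots,\Xset_d$ ($d\geq2$) be a measurable partition of $\Xset$ into strata. We write $I(x)=i$ when $x\in\Xset_i$, and $\ts(i)=\int_{\Xset_i}\pi\,d\lambda$. Let $\Theta$ be the set of probability vectors in $\Rset^d$ with positive entries. The biased density associated with $\t\in\Theta$ is
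\[
\pi_\t(x)=\frac{\pi(x)}{Z(\t)\,\t(I(x))},\qquad Z(\t)=\sum_{i=1}^d\frac{\ts(i)}{\t(i)} .
\]
We set $\pi_\t(f)=\int f\pi_\t\,d\lambda$. The symbol $\|\cdot\|$ stands for the supremum norm on $\Xset$ and for the corresponding operator norm, and $e_1,\dots,e_d$ is the canonical basis of $\Rset^d$. Since $\Xset_i$ has mass $\ts(i)/(Z(\t)\t(i))$ under $\pi_\t$, we have the importance sampling identities
\begin{equation}\label{eq:IS}
\pi_\t\big(\t(I)\,e_I\big)=\frac{\ts}{Z(\t)},\qquad \pi_\t\big(\t(I)\big)=\frac1{Z(\t)} .
\end{equation}

\subsection{The linearized update as a convex combination}

Let $\{\gamma_n,n\geq1\}$ be a deterministic sequence in $[0,1]$ and, for $\t\in\Theta$, let $P_\t$ be a Markov kernel leaving $\pi_\t\,d\lambda$ invariant. Start from a possibly random $(X_0,\t_0)\in\Xset\times\Theta$ and set $\F_n=\sigma(\t_0,X_0,\dots,X_n)$. At iteration $n\geq1$, the algorithm draws $X_n$ with law $P_{\t_{n-1}}(X_{n-1},\cdot)$ given $\F_{n-1}$, and then sets
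\begin{equation}\label{eq:update}
\t_n(i)=\t_{n-1}(i)\big(1+\gamma_n\un_{\Xset_i}(X_n)-a_n\big),\qquad a_n=\gamma_n\,\t_{n-1}(I(X_n)) .
\end{equation}
This is the update studied in~\cite{FJKLS}. In vector form, it reads
\begin{equation}\label{eq:convex}
\t_n=(1-a_n)\,\t_{n-1}+a_n\,e_{I(X_n)} .
\end{equation}
Note that $0\leq a_n\leq\gamma_n$ and $a_n<1$, so that $\t_n$ stays in $\Theta$.

\section{Convergence of the algorithm}\label{sec:cvg}

\subsection{Assumptions on the dynamics and on the step-sizes}

\begin{description}
\item[A1] $\sup_\Xset\pi<\infty$ and $\min_i\ts(i)>0$.
\item[A2] $P_\t$ is the Metropolis kernel with target $\pi_\t$ and a symmetric proposal density $q$ such that $\inf_{\Xset^2}q>0$. That is,
\begin{equation}\label{eq:metropolis}
P_\t f(x)=f(x)+\int_\Xset q(x,y)\,\alpha_\t(x,y)\big(f(y)-f(x)\big)\lambda(dy),\qquad
\alpha_\t(x,y)=1\wedge\frac{\pi_\t(y)}{\pi_\t(x)},
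\end{equation}
with $\alpha_\t(x,y)=1$ if $\pi(x)=0$.
\item[A3] $\sum_n\gamma_n=\infty$ and $\sum_n\gamma_n^2<\infty$.
\end{description}
Each condition is implied by the assumption of the same name in~\cite{FJKLS}, where it is required in addition that $\inf_\Xset\pi>0$ and that the step-sizes be non-increasing.

\subsection{Convergence of the weights}

\begin{theo}\label{theo:cvg}
Under A1, A2 and A3, $\t_n$ converges to $\ts$ almost surely.
\end{theo}

The proof is given in Section~\ref{sec:proofmain}. It keeps the random gain $a_n$ in~\eqref{eq:convex} rather than replacing it by its mean. The point is that this gain cannot be summable: if it were, \eqref{eq:convex} would keep all the weights bounded from below, and $a_n$ would then be comparable to $\gamma_n$. The lower bound in~\eqref{eq:key} quantifies this remark.

\subsection{Recurrence of the weights}

The recurrence theorem \cite[Theorem~3.2]{FJKLS} plays no role in our proof. Since it holds without A3, it is not a consequence of Theorem~\ref{theo:cvg}, and we prove it separately in Section~\ref{sec:proofrec}.

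\begin{theo}\label{theo:rec}
Under A1 and A2, if $\gamma_n\to0$, then $\limsup_n\min_i\t_n(i)>0$ almost surely.
\end{theo}

\subsection{Ergodicity and law of large numbers for the draws}

The next statement covers \cite[Theorems~3.4 and~3.5]{FJKLS}; see Section~\ref{sec:proofergo} for the proof.

\begin{theo}\label{theo:ergo}
Under A1, A2 and A3, for every bounded measurable $f:\Xset\to\Rset$,
\begin{gather}
\PE[f(X_n)]\to\pi_{\ts}(f),\qquad \frac1n\sum_{k=1}^nf(X_k)\to\pi_{\ts}(f)\quad\text{a.s.},\label{eq:ergo1}\\
d\,\PE\big[\t_n(I(X_n))f(X_n)\big]\to\int f\pi\,d\lambda,\qquad
\frac dn\sum_{k=1}^n\t_n(I(X_k))f(X_k)\to\int f\pi\,d\lambda\quad\text{a.s.}\label{eq:ergo2}
\end{gather}
\end{theo}

\subsection{Central limit theorem for the weights}

The fluctuations are described under one more condition.
\begin{description}
\item[A4] The step-sizes are positive and $\gamma_n^{-1}\log(\gamma_n/\gamma_{n+1})\to\ell$ for some $\ell\in[0,2/d)$.
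\end{description}
Let $H(x,\t)=\t(I(x))(e_{I(x)}-\t)$, so that $\t_n=\t_{n-1}+\gamma_nH(X_n,\t_{n-1})$, and define
\[
\hatH_\t=\sum_{k\geq0}P_\t^k\big(H(\cdot,\t)-\pi_\t(H(\cdot,\t))\big),\qquad
\Xi_\t=P_\t\big(\hatH_\t\hatH_\t^T\big)-P_\t\hatH_\t\,\big(P_\t\hatH_\t\big)^T .
\]
The series converges uniformly by Lemma~\ref{lem:kernel} below.

\begin{theo}\label{theo:clt}
Under A1--A4, $\gamma_n^{-1/2}(\t_n-\ts)$ converges in distribution to the centered Gaussian law with covariance matrix $\frac{d}{2-d\ell}\,U_\star$, where $U_\star=\pi_{\ts}(\Xi_{\ts})$.
\end{theo}

The two cases of \cite[Theorem~3.6]{FJKLS} correspond to $\ell=0$ and to $\ell=1/\gamma_\star$ with $\gamma_\star>d/2$. The proof is in Section~\ref{sec:proofclt}.

\section{Proofs}\label{sec:proofs}

Assumptions A1 and A2 are in force throughout, and $C$ denotes a deterministic constant whose value may change. Results on real-valued functions are applied to vectors and matrices entry by entry.

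\subsection{Proof of Theorem~\ref{theo:cvg}}\label{sec:proofmain}

\subsubsection{Estimates on the kernels}

We compare two weight vectors through the quantity
\[
\delta(\t,\t')=1-\frac{\min_i\t'(i)/\t(i)}{\max_i\t'(i)/\t(i)},
\]
which is symmetric, continuous on $\Theta^2$ and zero on the diagonal. By~\eqref{eq:update} and $a_n\leq\gamma_n$,
\begin{equation}\label{eq:slow}
\delta(\t_{n-1},\t_n)=\frac{\gamma_n}{1+\gamma_n-a_n}\leq\gamma_n .
\end{equation}
Call $F:\Xset\times\Theta\to\Rset$ \emph{admissible} if it is measurable, bounded, and Lipschitz in $\t$ uniformly in~$x$. For such a function and $k\geq0$, set
\[
F_\t^k=P_\t^k\big(F(\cdot,\t)-\pi_\t(F(\cdot,\t))\big).
\]

\begin{lemma}\label{lem:kernel}
Let $F$ be admissible. There exist $r\in(0,1)$ and $C$ such that, for all $k\geq0$ and $\t,\t'\in\Theta$,
\[
\|F_\t^k\|\leq Cr^k,\qquad \|F_\t^k-F_{\t'}^k\|\leq C(k+1)r^k\,\delta(\t,\t') .
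\]
\end{lemma}

\begin{proof}
Since $Z(\t)\t(i)\geq\ts(i)$, all the densities $\pi_\t$ are bounded by $K=\sup\pi/\min_i\ts(i)$. Hence $\alpha_\t(x,y)\geq\pi_\t(y)/K$. With $\rho=\frac12\wedge(\inf q/K)$, the formula $R_\t f=P_\t f-\rho\,\pi_\t(f)$ therefore defines a non-negative kernel of mass $r=1-\rho$, and $\|R_\t\|=r$. This kernel agrees with $P_\t$ on $\pi_\t$-centered functions, and $P_\t$ maps such functions to $\pi_\t$-centered functions. Thus $F_\t^k=R_\t^kF_\t^0$, which gives the first bound.

Write $\delta=\delta(\t,\t')$, and let $m\leq1\leq M$ be the smallest and the largest of the ratios $\t'(i)/\t(i)$. From $m\t\leq\t'\leq M\t$, $Z(\t')\leq Z(\t)/m$ and $m/M=1-\delta$, we get the pointwise inequalities
\[
\t'\geq(1-\delta)\,\t,\qquad \pi_{\t'}\geq(1-\delta)\,\pi_\t,\qquad \alpha_{\t'}\geq(1-\delta)\,\alpha_\t ,
\]
and the same with $\t$ and $\t'$ exchanged. In particular $|\alpha_\t-\alpha_{\t'}|\leq\delta$. Using~\eqref{eq:metropolis} for the last bound, we deduce
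\begin{equation}\label{eq:lip}
\sum_i|\t(i)-\t'(i)|\leq2\delta,\qquad \int|\pi_\t-\pi_{\t'}|\,d\lambda\leq2\delta,\qquad \|P_\t-P_{\t'}\|\leq2\delta .
\end{equation}
So $\|R_\t-R_{\t'}\|\leq3\delta$ and $\|F_\t^0-F_{\t'}^0\|\leq C\delta$. The second bound follows by replacing $\t$ with $\t'$ in the $k+1$ factors of $R_\t^kF_\t^0$, one at a time.
\end{proof}

\subsubsection{Convergence of the noise series}

\begin{prop}\label{prop:noise}
Let $F$ be admissible and let $\{\beta_n,n\geq1\}$ be a deterministic real sequence. If $\sum_n\beta_n^2<\infty$ and $\sum_n\gamma_n^2<\infty$, then $\sum_n\beta_nF^0_{\t_{n-1}}(X_n)$ converges almost surely.
\end{prop}

\begin{proof}
For any bounded deterministic sequence $\beta$, with the convention $\beta_0=0$, define
\[
u_n=\sum_{k\geq1}\beta_{n+k}F^k_{\t_n}(X_n),\qquad
v_n=\sum_{k\geq0}\beta_{n+k}F^k_{\t_{n-1}}(X_n),\qquad
b_n=\sum_{k\geq0}(k+1)r^k|\beta_{n+k}| .
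\]
Since $P_\t F_\t^k=F_\t^{k+1}$, we have $\PE[v_n\,|\,\F_{n-1}]=u_{n-1}$. Hence $D_n=v_n-u_{n-1}$ is a martingale increment, and
\begin{equation}\label{eq:decomp}
\beta_nF^0_{\t_{n-1}}(X_n)=D_n+(u_{n-1}-u_n)+\eps_n,\qquad
\eps_n=\sum_{k\geq1}\beta_{n+k}\big(F^k_{\t_n}-F^k_{\t_{n-1}}\big)(X_n) .
\end{equation}
Lemma~\ref{lem:kernel}, \eqref{eq:slow} and the triangle inequality in $\ell^2$ give, with $C$ independent of $\beta$,
\begin{equation}\label{eq:bounds}
|u_n|+|v_n|+|D_n|\leq Cb_n,\qquad|\eps_n|\leq C\gamma_nb_n,\qquad\sum_{n\geq0}b_n^2\leq C\sum_{n\geq1}\beta_n^2 .
\end{equation}
Under the assumptions of the proposition, the martingale $\sum_nD_n$ is thus bounded in $L^2$ and converges almost surely. Moreover $u_n\to0$, and $\sum_n|\eps_n|<\infty$ by the Cauchy-Schwarz inequality. Summing~\eqref{eq:decomp} completes the proof.
\end{proof}

\subsubsection{Conclusion}

Recall Kronecker's lemma: if $\sum_kx_k$ converges and $0<s_k\uparrow\infty$, then $s_n^{-1}\sum_{k=1}^ns_kx_k\to0$.

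Set $S_0=1$ and $S_n=\prod_{k=1}^n(1-a_k)^{-1}$. By~\eqref{eq:convex},
\begin{equation}\label{eq:S}
S_n\t_n=S_{n-1}\t_{n-1}+S_na_n\,e_{I(X_n)},\qquad S_n=S_{n-1}+S_na_n .
\end{equation}
Both $S_n$ and the entries of $S_n\t_n$ are therefore non-decreasing, so that
\[
S_n-S_{n-1}\geq\gamma_n\,S_{n-1}\t_{n-1}(I(X_n))\geq\gamma_n\min_i\t_0(i) .
\]
By A3, $S_n\uparrow\infty$ on every trajectory. Now multiply the second equality in~\eqref{eq:S} by $\ts$, subtract it from the first one, and sum. This gives~\eqref{eq:key}:
\[
S_n(\t_n-\ts)=\t_0-\ts+\sum_{k=1}^nS_k\,\gamma_k\,G(X_k,\t_{k-1}),\qquad G(x,\t)=\t(I(x))\big(e_{I(x)}-\ts\big).
\]
The function $G$ is admissible, and $\pi_\t(G(\cdot,\t))=0$ for every $\t$ by~\eqref{eq:IS}. By Proposition~\ref{prop:noise} with $\beta=\gamma$, the series $\sum_k\gamma_kG(X_k,\t_{k-1})$ converges almost surely. On each trajectory where it does, Kronecker's lemma yields $\t_n\to\ts$. This proves Theorem~\ref{theo:cvg}.\qed

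\subsubsection{The standard Wang-Landau update}

The same proof covers the nonlinear update $\t_n(i)=\t_{n-1}(i)(1+\gamma_n\un_{\Xset_i}(X_n))/(1+a_n)$, whose convergence was established in~\cite{FJLS17}. Here $\delta(\t_{n-1},\t_n)=\gamma_n/(1+\gamma_n)\leq\gamma_n$, so Proposition~\ref{prop:noise} is unchanged. With $S_n=\prod_{k=1}^n(1+a_k)$, the relations~\eqref{eq:S} hold with $S_{n-1}a_n$ in place of $S_na_n$. The lower bound on $S_n-S_{n-1}$ is the same, and one applies Kronecker's lemma with $s_k=S_{k-1}$.

\subsection{Proof of Theorem~\ref{theo:rec}}\label{sec:proofrec}

We first record a quantitative form of Proposition~\ref{prop:noise}, valid without A3.

\begin{coro}\label{coro:L1}
Let $F$ be admissible. There exists $C$ such that, for all $N\geq1$ and all real numbers $\beta_1,\dots,\beta_N$,
\[
\PE\Big|\sum_{n=1}^N\beta_nF^0_{\t_{n-1}}(X_n)\Big|\leq C\Big(\sum_{n=1}^N\beta_n^2\Big)^{1/2}\Big(1+\sum_{n=1}^N\gamma_n^2\Big)^{1/2}.
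\]
\end{coro}

\begin{proof}
Put $\beta_n=0$ for $n>N$, so that $u_N=0$. By~\eqref{eq:decomp}, the sum equals $u_0+\sum_{n\leq N}D_n+\sum_{n\leq N}\eps_n$. Use~\eqref{eq:bounds}, the orthogonality of the $D_n$ and the Cauchy-Schwarz inequality.
\end{proof}

If $\sum_n\gamma_n<\infty$, then $S_n$ has a finite limit, and the theorem follows from $S_n\t_n(i)\geq\t_0(i)$. Assume now that $\Gamma_N=\sum_{n\leq N}\gamma_n\to\infty$. Since $\gamma_n\to0$, we have $\sum_{n\leq N}\gamma_n^2=o(\Gamma_N)$. Let $L_n=\sum_i\log\t_n(i)$. By~\eqref{eq:update} and the inequality $\log(1+t)\geq t-t^2$ for $|t|\leq1/2$,
\[
L_n-L_{n-1}\geq\gamma_n-d\,a_n-d\,\gamma_n^2\qquad\text{whenever }\gamma_n\leq1/2 .
\]
As $L_N\leq0$, this implies $\liminf_N\Gamma_N^{-1}\sum_{n\leq N}a_n\geq1/d$ on every trajectory. On the other hand, Corollary~\ref{coro:L1} with $F(x,\t)=\t(I(x))$ and $\beta=\gamma$, together with~\eqref{eq:IS}, shows that
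\[
\frac1{\Gamma_N}\sum_{n=1}^N\Big(a_n-\frac{\gamma_n}{Z(\t_{n-1})}\Big)\longrightarrow0
\]
in $L^1$, hence almost surely along a subsequence. Therefore $\limsup_n1/Z(\t_n)\geq1/d$ almost surely. Since $\t(i)\geq\ts(i)/Z(\t)$, we conclude that $\limsup_n\min_i\t_n(i)\geq\min_i\ts(i)/d$.\qed

\subsection{Proof of Theorem~\ref{theo:ergo}}\label{sec:proofergo}

Take $F(x,\t)=f(x)$. By Theorem~\ref{theo:cvg} and~\eqref{eq:lip}, $\pi_{\t_n}(f)\to\pi_{\ts}(f)$ almost surely and in $L^1$. Proposition~\ref{prop:noise} with $\beta_n=1/n$ and Kronecker's lemma then give the second limit in~\eqref{eq:ergo1}.

For the first one, set $m_n^k=\PE[F^k_{\t_n}(X_n)]$. Since $m_{n-1}^{k+1}=\PE[F^k_{\t_{n-1}}(X_n)]$, Lemma~\ref{lem:kernel} and~\eqref{eq:slow} give $|m_n^k-m_{n-1}^{k+1}|\leq C\gamma_n$. Hence $\limsup_n|m_n^0|=\limsup_n|m_n^k|\leq Cr^k$ for every $k$, and $m_n^0=\PE[f(X_n)-\pi_{\t_n}(f)]$ tends to zero.

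Finally, by Theorem~\ref{theo:cvg} and dominated convergence, $\t_n$ may be replaced with $\ts$ in~\eqref{eq:ergo2}. It remains to apply~\eqref{eq:ergo1} to the function $d\,\ts(I)f$, whose mean under $\pi_{\ts}$ is $\int f\pi\,d\lambda$ because $Z(\ts)=d$.\qed

\subsection{Proof of Theorem~\ref{theo:clt}}\label{sec:proofclt}

We use the classical comparison with a linear recursion with deterministic coefficients. Let $\kappa=1/d-\ell/2\in(0,1/2]$. The following consequence of A3 will be used several times: for $c>0$ and non-negative numbers $t_n$,
\begin{equation}\label{eq:elem}
t_n\leq(1-c\gamma_n)\,t_{n-1}+o(\gamma_n)\quad\Longrightarrow\quad t_n\to0 .
\end{equation}
Indeed, for each $\eta>0$, $(t_n-\eta)^+\leq(1-c\gamma_n)(t_{n-1}-\eta)^+$ when $n$ is large.

\paragraph{The rescaled error.}
Apply~\eqref{eq:decomp} and~\eqref{eq:bounds} with $F=H$ and $\beta_n=1$ for $n\geq1$. By~\eqref{eq:IS},
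\[
\t_n-\ts=\Big(1-\frac{\gamma_n}{Z(\t_{n-1})}\Big)(\t_{n-1}-\ts)+\gamma_n\big(D_n+u_{n-1}-u_n+\eps_n\big),
\]
where $u_n$ and $D_n$ are bounded, $|\eps_n|\leq C\gamma_n$, and $\PE[D_nD_n^T\,|\,\F_{n-1}]=\Xi_{\t_{n-1}}(X_{n-1})$. We have $Z\geq1$ and, by A4, $\gamma_{n-1}/\gamma_n=1+\ell\gamma_n+o(\gamma_n)$. Hence $y_n=\gamma_n^{-1/2}(\t_n-\ts+\gamma_nu_n)$ satisfies, for $n\geq2$,
\[
y_n=(1-\kappa_n\gamma_n)\,y_{n-1}+\sqrt{\gamma_n}\,D_n+\zeta_n,\qquad|\zeta_n|\leq C\gamma_n^{3/2},
\]
where $\kappa_n$ is defined by $1-\kappa_n\gamma_n=(1-\gamma_n/Z(\t_{n-1}))\sqrt{\gamma_{n-1}/\gamma_n}$. By Theorem~\ref{theo:cvg}, $\kappa_n\to\kappa$ almost surely. Since $\sqrt{\gamma_n}\,u_n\to0$ and $1/(2\kappa)=d/(2-d\ell)$, we have to show that $y_n$ converges in distribution to $\mathcal N(0,U_\star/(2\kappa))$.

\paragraph{The linear recursion.}
Let $w_0=0$ and $w_n=(1-\kappa\gamma_n)w_{n-1}+\sqrt{\gamma_n}D_n$, that is,
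\[
w_n=\sum_{k=1}^n\sqrt{\beta_{n,k}}\,D_k,\qquad\beta_{n,k}=\gamma_k\prod_{j=k+1}^n(1-\kappa\gamma_j)^2 .
\]
The sums $B_n=\sum_k\beta_{n,k}$ and $Q_n=\sum_k\beta_{n,k}^2$ satisfy
\[
B_n-\frac1{2\kappa}=(1-\kappa\gamma_n)^2\Big(B_{n-1}-\frac1{2\kappa}\Big)+\frac{\kappa\gamma_n^2}2,\qquad Q_n=(1-\kappa\gamma_n)^4Q_{n-1}+\gamma_n^2 .
\]
By~\eqref{eq:elem}, $B_n\to1/(2\kappa)$ and $Q_n\to0$; in particular $\max_k\beta_{n,k}\to0$. Lemma~\ref{lem:kernel} and~\eqref{eq:lip} give $\|\Xi_\t\|\leq C$ and $\|\Xi_\t-\Xi_{\ts}\|\leq C\delta(\t,\ts)$. Thus, almost surely as $k\to\infty$,
\[
\Xi_{\t_{k-1}}(X_{k-1})=U_\star+\big[\Xi_{\ts}(X_{k-1})-\pi_{\t_{k-2}}(\Xi_{\ts})\big]+o(1).
\]
By Corollary~\ref{coro:L1} with $F(x,\t)=\Xi_{\ts}(x)$, the sum over $2\leq k\leq n$ of the brackets with weights $\beta_{n,k}$ has $L^1$ norm at most $C\sqrt{Q_n}$. Therefore
\[
\sum_{k=1}^n\beta_{n,k}\,\PE[D_kD_k^T\,|\,\F_{k-1}]\longrightarrow\frac{U_\star}{2\kappa}\qquad\text{in probability.}
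\]
We now use the martingale central limit theorem (\cite[Corollary~3.1]{HH80} with the Cram\'er-Wold device): if the increments of a martingale array are bounded by constants tending to zero, and the row sums of their conditional covariances converge in probability to a deterministic matrix $\Sigma$, then the row sums of the increments converge in distribution to $\mathcal N(0,\Sigma)$. It shows that $w_n$ converges in distribution to $\mathcal N(0,U_\star/(2\kappa))$.

\paragraph{Comparison.}
We have
\[
y_n-w_n=(1-\kappa_n\gamma_n)(y_{n-1}-w_{n-1})+\gamma_n(\kappa-\kappa_n)w_{n-1}+\zeta_n .
\]
Define $t_1=0$ and
\[
t_n=(1-\kappa\gamma_n/2)\,t_{n-1}+\gamma_n\big(1\wedge|\kappa-\kappa_n|\big)|w_{n-1}|+|\zeta_n| .
\]
Since $\PE|w_n|^2\leq CB_n$ is bounded, the Cauchy-Schwarz inequality and dominated convergence show that the last two terms have expectation $o(\gamma_n)$. So $\PE[t_n]\to0$ by~\eqref{eq:elem}. Moreover, almost surely, for $n$ large enough we have $|\kappa_n-\kappa|\leq\kappa/2$, and then
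\[
\big(|y_n-w_n|-t_n\big)^+\leq(1-\kappa\gamma_n/2)\big(|y_{n-1}-w_{n-1}|-t_{n-1}\big)^+ .
\]
The left-hand side tends to zero almost surely by~\eqref{eq:elem}. Hence $y_n-w_n\to0$ in probability, and the theorem follows.\qed

\end{document}
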